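\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[dvipsnames]{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true, urlcolor=Blue, citecolor=Green, linkcolor=BrickRed}
\usepackage[capitalize,nameinlink]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\setlist[itemize]{leftmargin=2em,itemsep=0.25em,topsep=0.4em}
\newcommand{\Otilde}{\tilde{O}}
\newcommand{\x}{p_\#}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1}}

\title{A Quadratic Bound for Distance Patterns on Every Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a connected set of $k$ vertices in an undirected unweighted graph, for example the vertices of a face. The \emph{pattern} of a vertex is its vector of distances to $S$, taken up to an additive constant. Fredslund-Hansen, Mozes and Weimann recently proved that a face of a planar graph has at most $2k^2-2k+2$ patterns. For graphs of bounded genus the best known bound was $O(k^{12})$.

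We prove that planarity is not needed for a quadratic bound: in Euler genus $g$ there are $O((g+1)^3k^2)$ patterns. The exponent of $k$ is optimal. The dependence on $g$ cannot be made linear, since we construct faces with $\Omega(g^{5/4}k^2)$ patterns. For a face of a planar graph we determine the maximum exactly: it is $k^2-k+1$.

There are two implications. (1) On a fixed orientable surface, the diameter of an unweighted undirected graph can be computed in randomized $\Otilde(n^{5/3})$ time, improving on $O(n^{2-1/25})$. (2) The profile complexity of graphs on any fixed surface is $\Theta(r^3)$, closing a gap left by Joret and Rambaud.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a connected undirected unweighted graph, and let $S=\{s_0,\dots,s_{k-1}\}$ induce a connected subgraph of $G$. The \emph{pattern} of a vertex $v$ is the vector $(d_G(v,s))_{s\in S}$, where two vectors are identified if they differ by a constant. We write $\x$ for the number of patterns that occur in $G$. When $S$ is the boundary of a face, recording a pattern is the same as recording the differences between consecutive distances along the face.

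For a face of a planar graph, Li and Parter~\cite{LP19} showed that $\x=O(k^3)$. Mozes, Wallheimer and Weimann~\cite{MWW22} gave examples with $\x=\Omega(k^2)$ and conjectured that this is the truth. Fredslund-Hansen, Mozes and Weimann~\cite{FMW26} confirmed the conjecture with the bound $2k^2-2k+2$. Beyond the plane much less was known. Le and Wulff-Nilsen~\cite{LW24} obtained $O_h(k^{2h-2})$ for $K_h$-minor-free graphs. Kluk, Pilipczuk, Pilipczuk and Stamoulis~\cite{KPPS25} showed that this exponent has to grow with $h$, even for graphs of bounded treewidth. They also showed that it does not grow with the genus, by proving $\x=O_g(k^{12})$ for Euler genus $g$.

Our main result, \cref{thm:surface}, is that the correct exponent on every surface is $2$:
\[
 \x=O\bigl((g+1)^3k^2\bigr).
\]

\runin{The planar proof.}
Li and Parter observed that in the plane the difference of two patterns cannot alternate twice around the face. The proof in~\cite{FMW26}, which its authors attribute to GPT 5.6-Sol and relate to the weakly separated sets of Leclerc and Zelevinsky~\cite{LZ98}, subdivides the edges to make patterns binary and stores them in a trie. Since alternation is forbidden, a branching node of the trie is determined by two numbers.

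In \cref{sec:plane} we run this trie argument on the distances themselves, without subdividing. In this form it allows directed integer lengths, including zero, which we need for surfaces. It also yields the bound $k^2-k+1$, and we show that this is attained for every $k\ge3$ (\cref{thm:plane}).

\runin{Limitations of the planar proof.}
On a surface, two patterns may alternate a number of times that grows with $g$, and the trie argument breaks down. One can cut the surface into a disc along shortest paths to $S$, but these paths may be far longer than $k$. Kluk et al.~\cite{KPPS25} deal with this by keeping only the \emph{milestones} of a path, the places where the pattern changes, and they show that a path has at most $k^2+1$ of them. Even with the planar theorem at hand, a boundary of length $k^2$ would lead only to $O(k^4)$ patterns.

\runin{The new proof.}
We adopt the plan of cutting along shortest paths from~\cite{KPPS25} and add two ingredients (\cref{sec:surface}). First, the pattern changes only $O((g+1)k)$ times along a shortest path to $S$. The reason is that such a path can be slit open into a face, and a bisector crosses a face only $O(g+1)$ times. Second, we replace the unit lengths by directed lengths that preserve all patterns and under which an edge is free in both directions whenever its ends have the same pattern. The surface then splits into $O(g+1)$ discs of perimeter $O((g+1)k)$, and the directed planar bound applies to each.

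\runin{The dependence on the genus.}
It is natural to expect that each handle adds only $O(k^2)$ patterns, so that $\x=O((g+1)k^2)$. We disprove this in \cref{sec:lower}, where we construct faces with $\Omega(g^{5/4}k^2)$ patterns (\cref{thm:lower}). We do not determine the optimal exponent of $g$; our results place it between $5/4$ and $3$.

\runin{Implications.}
\begin{itemize}
\item \textbf{Diameter and distance oracles.} The planar diameter algorithm of~\cite{FMW26} runs in $\Otilde(n^{8/5})$ time and has since been improved to $\Otilde(n^{3/2})$ by Zheng and Prigan~\cite{ZP26}. Both use planar Voronoi diagrams. For unweighted undirected graphs of bounded genus, the algorithm of~\cite{KPPS25} takes $O(n^{2-1/25})$ time. In \cref{sec:diameter} we obtain randomized $\Otilde(n^{5/3})$ time on every fixed orientable surface. The same algorithm builds an exact distance oracle of size $O(n^{5/3})$ with constant query time.

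\item \textbf{Profile complexity.} Joret and Rambaud~\cite{JR24} studied the number of distance vectors to an arbitrary vertex set $A$ when distances above $r$ are ignored. They proved upper bounds of $O(r^4|A|)$ in the plane and $O_g(r^5|A|)$ on surfaces, and a planar lower bound of $\Omega(r^3|A|)$. In \cref{sec:profile} we prove the matching upper bound $O(r^3(|A|+g))$.
\end{itemize}

\section{The Proof in the Plane}\label{sec:plane}

This section determines the extremal number of patterns for a planar face.

\begin{theorem}\label{thm:plane}
Let $k\ge3$. A face with a boundary walk of $k$ edges in a connected, undirected, unweighted plane graph has at most $k^2-k+1$ patterns. Equality holds for some simple plane graph in which the face is bounded by a cycle.
\end{theorem}

We begin with two lemmas, stated in the generality required later. Embedded graphs may have loops and parallel edges. Embeddings of connected graphs are assumed to be cellular; this can always be arranged without changing the facial walks or increasing the Euler genus. A \emph{network} is a connected embedded graph in which each edge $uv$ has two nonnegative integer lengths $\ell(u,v)$ and $\ell(v,u)$, one for each direction. The \emph{span} of the edge is $\ell(u,v)+\ell(v,u)$. The span of a walk is the sum of the spans of its edges, counted with multiplicity.

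The first lemma is a standard consequence of Euler's formula. For $g=0$ it is the observation of~\cite{LP19}, in a weighted form close to the pseudoline lemma of~\cite{ZP26}. A similar argument bounds the number of pivots in~\cite{CCE13}.

\begin{lemma}\label{lem:alternate}
Let $H$ be a network on a surface of Euler genus $g$. For vertices $v,w$ and a number $\delta$, let $U=\{z: d_H(v,z)-d_H(w,z)<\delta\}$. Every facial walk of $H$ passes between $U$ and $V(H)\setminus U$ at most $2g+2$ times.
\end{lemma}

\begin{proof}
By the triangle inequality, $d_H(v,z)-d_H(w,z)$ is nondecreasing as $z$ moves along a shortest path from $v$, and nonincreasing along a shortest path from $w$. So both $U$ and its complement induce connected subgraphs.

Suppose that the walk passes between them $2q\ge2$ times. Place a new vertex $o$ in the face and join it to one corner in each of the $2q$ runs of the walk. Contract a spanning tree of $U$ and a spanning tree of its complement, and delete all other edges of $H$. What remains is a connected bipartite graph with $3$ vertices and $2q$ edges. Consecutive edges around $o$ lead to different vertices, so every facial walk has length at least $4$, and there are at most $q$ facial walks. Euler's formula gives $3-2q+q\ge 2-g$, that is, $q\le g+1$.
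\end{proof}

The second lemma adapts the trie argument of~\cite{FMW26} to networks.

\begin{lemma}\label{lem:disc}
Let $b_0,b_1,\dots,b_m=b_0$ be a facial walk of a plane network $H$. Let $\mathcal X$ be the set of vectors $\bigl(d_H(v,b_i)-d_H(v,b_0)\bigr)_{i=0}^m$ for $v\in V(H)$. Call $(i,\alpha,\beta)$ a \emph{fork} if there are $x,y\in\mathcal X$ with $x_i=y_i=\alpha$ and $\beta=x_{i+1}<y_{i+1}$. Then $|\mathcal X|$ is at most the number of forks plus one. In particular, if the walk has span $K$, then $|\mathcal X|\le K(K+1)+1$.
\end{lemma}

\begin{proof}
\textbf{Step 1: charge the trie to forks.}
Consider the trie of all nonempty prefixes of vectors in $\mathcal X$, and order the children of each node by their last entries. Call a child \emph{minor} if it has a larger sibling. The number of leaves, which is $|\mathcal X|$, equals the number of minor children plus one. Charge a minor child $(x_0,\dots,x_{i+1})$ to the fork $(i,x_i,x_{i+1})$.

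\runin{Step 2: no fork is charged twice.}
Suppose that $(i,\alpha,\beta)$ is charged by children of two different prefixes $P$ and $Q$. Both begin with $0$ and end with $\alpha$, so by symmetry we may assume that $P_j<Q_j$ for some $0<j<i$. Let $x\in\mathcal X$ extend $P$ with $x_{i+1}=\beta$, and let $y\in\mathcal X$ extend $Q$ with $y_{i+1}>\beta$. Then
\[
 x_0=y_0,\qquad x_j<y_j,\qquad x_i=y_i,\qquad x_{i+1}<y_{i+1}.
\]
Let $v$ and $w$ be vertices that give $x$ and $y$, and take $\delta=d_H(v,b_0)-d_H(w,b_0)$ in \cref{lem:alternate}. The set $U$ contains $b_j$ and $b_{i+1}$ but neither $b_0$ nor $b_i$. The walk therefore passes between $U$ and its complement at least four times, which is impossible for $g=0$.

\runin{Step 3: count the forks.}
Let $\sigma_i$ be the span of the edge $b_ib_{i+1}$. For all $x\in\mathcal X$, the difference $x_{i+1}-x_i$ lies in a fixed interval of length $\sigma_i$. Hence $\alpha$ takes at most $K+1$ values for each $i$. Given $i$ and $\alpha$, there are at most $\sigma_i$ choices of $\beta$, since $\beta$ is not the largest possible value. The total is at most $(K+1)\sum_i\sigma_i=K(K+1)$.
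\end{proof}

\begin{proof}[Proof of \cref{thm:plane}]
Let $s_0,\dots,s_k=s_0$ be the facial walk. Put $D_i=\min(i,k-i)$ and $e_i=\min(D_i,D_{i+1})$. A direct computation gives
\begin{equation}\label{eq:sum}
 \sum_{i=0}^{k-1}e_i=\Bigl\lfloor\frac{(k-1)^2}{4}\Bigr\rfloor,\qquad
 \sum_{i=0}^{k-1}D_i=\sum_{i=0}^{k-1}e_i+\Bigl\lfloor\frac k2\Bigr\rfloor,\qquad
 4\sum_{i=0}^{k-1}e_i+2\Bigl\lfloor\frac k2\Bigr\rfloor=k^2-k .
\end{equation}

\runin{The upper bound.}
Apply \cref{lem:disc} with unit lengths. Every $x\in\mathcal X$ satisfies $|x_i|\le D_i$ and $|x_{i+1}-x_i|\le1$. So a fork $(i,\alpha,\beta)$ has $|\alpha|\le D_i$, $\beta\in\{\alpha-1,\alpha\}$ and $-D_{i+1}\le\beta<D_{i+1}$. Each of the two options for $\beta$ leaves $2e_i+1$ values of $\alpha$ if $D_{i+1}>D_i$, and $2e_i$ values otherwise. The first case occurs for $\lfloor k/2\rfloor$ indices. By \eqref{eq:sum} there are at most $k^2-k$ forks.

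\runin{The lower bound.}
Start from a cycle $s_0\dots s_{k-1}$ whose interior is the designated face. Let $J$ range over the sets $\{j\}$ and $\{j,j+1\}$ contained in $\{1,\dots,k-1\}$. Put $t_{\{j\}}=s_j$, and let $t_{\{j,j+1\}}$ be a new vertex outside the cycle, adjacent to $s_j$ and $s_{j+1}$. All these vertices lie on the outer face. We can therefore join $s_0$ to every $t_J$ by two new paths, of lengths $2k$ and $2k+1$, without crossings. These paths are too long to be shortcuts.

Let $c(i,J)$ be the distance on the cycle from $s_i$ to $\{s_j:j\in J\}$. Consider a vertex $v$ that lies on one of the two paths for $J$, at $\alpha$ edges from $s_0$ and $\beta$ edges from $t_J$. Then
\[
 d_G(v,s_i)=\alpha+\min\bigl(D_i,\;y+c(i,J)\bigr),\qquad\text{where } y=\beta-\alpha+|J|-1 .
\]
The two paths have different parities, so every integer $y$ with $-c(0,J)\le y<c(0,J)$ occurs. For such $y$ we have $d_G(v,s_0)=\alpha$, and the pattern of $v$ is $x_i=\min(D_i,y+c(i,J))$.

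The set $I=\{i:x_i<D_i\}$ contains $J$, and $x_i=y+c(i,J)$ on $I$. Thus $y$ is the minimum of $x$ on $I$, and $J$ is the set where it is attained. So these patterns are distinct, and they differ from the pattern $(D_i)_i$ of $s_0$. By \eqref{eq:sum} we have found $1+2\sum_jD_j+2\sum_je_j=k^2-k+1$ patterns.
\end{proof}

\section{The Proof on Surfaces}\label{sec:surface}

We now turn to the main theorem.

\begin{theorem}\label{thm:surface}
Let $G$ be a connected, undirected, unweighted graph of Euler genus at most $g$, and let $S$ be a set of $k$ vertices that induces a connected subgraph. Then $\x=O((g+1)^3k^2)$.
\end{theorem}

Fix an embedding of $G$, which we may assume has Euler genus exactly $g$, and a spanning tree $T$ of $G[S]$. We need two lemmas. The first shows that there are few milestones, and the second cuts the surface into discs.

\begin{lemma}\label{lem:geodesic}
Let $P=v_0v_1\dots v_L$ be a shortest path between $S$ and a vertex $v_L$, with $v_0\in S$. There are at most $4(g+1)(k-1)$ indices $i$ for which $v_{i-1}$ and $v_i$ have different patterns.
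\end{lemma}

\begin{proof}
\textbf{Step 1: slit the path into a face.}
Double every edge and every inner vertex of $P$, and attach each other edge at an inner vertex to the copy on its own side. This gives a graph $H$ on the same surface. It has a new face, bounded by two copies $P'=v_0'\dots v_L'$ and $P''=v_0''\dots v_L''$ of $P$ that share their ends. Since $P$ meets $S$ only in $v_0$, the graph $H$ contains $T$. We claim that for all $s\in S$,
\begin{equation}\label{eq:slit}
 d_G(v_i,s)=\min\bigl(d_H(v_i',s),\,d_H(v_i'',s)\bigr),\qquad
 d_H(v_i',v_0)=d_H(v_i'',v_0)=i .
\end{equation}
Walks in $H$ project to walks in $G$. This gives the second statement and one inequality in the first. For the other inequality, take a shortest path from $v_i$ to $s$ in $G$, and let $v_j$ be its last vertex on $P$. As $P$ is a shortest path, we may assume that the part from $v_i$ to $v_j$ follows $P$. The rest lifts to a path of $H$ that starts at $v_j'$ or $v_j''$, and we lift the first part to $P'$ or $P''$ accordingly.

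\runin{Step 2: count the changes along the face.}
For an edge $ab$ of $T$, the function $z\mapsto d_H(a,z)-d_H(b,z)$ takes values in $\{-1,0,1\}$. By \cref{lem:alternate} with $\delta=0$ and $\delta=1$, it changes across at most $4(g+1)$ edges of the new face. Mark these edges, for all $k-1$ edges $ab$ of $T$.

Suppose that neither copy of $v_{i-1}v_i$ is marked. Then $d_H(v_i',s)-d_H(v_{i-1}',s)$ takes the same value at the two ends of each edge of $T$, so it is constant on $S$. Evaluating at $s=v_0$ shows that the constant is $1$. The same holds for $P''$. By \eqref{eq:slit}, $d_G(v_i,s)=d_G(v_{i-1},s)+1$ for all $s\in S$, so $v_{i-1}$ and $v_i$ have the same pattern.
\end{proof}

The next lemma is a version of the tree--cotree decomposition~\cite{Epp03}. A \emph{root path} in a rooted forest is the path between a vertex and its root.

\begin{lemma}\label{lem:cut}
Let $H$ be cellularly embedded in a surface of Euler genus $g$, with all faces of length at most $3$. Let $F$ be a spanning forest of $H$ in which each tree has exactly one vertex of a set $A$, its root. Let $T\subseteq H$ be a forest with vertex set $A$ and $m$ components. Then $H$ has a cellularly embedded subgraph $X\supseteq T$ with at most $2(g+m)$ faces, such that each facial walk of $X$ consists of
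\begin{itemize}
\item at most three edges outside $F\cup T$,
\item at most six subpaths of root paths of $F$, and
\item edges of $T$, each traversed at most twice.
\end{itemize}
\end{lemma}

\begin{proof}
The graph $F\cup T$ is a spanning forest with $m$ components. Let $C$ be the subgraph of the dual that has all dual vertices and the duals of the edges outside $F\cup T$. It is connected and has maximum degree at most $3$. By Euler's formula, $\mu=|E(C)|-|V(C)|+1$ equals $g+m-1$.

We choose a set $Y$ of edges of $C$. If $\mu=0$, let $Y=\emptyset$. Otherwise, repeatedly delete leaves from $C$. If a cycle remains, let $Y$ consist of one of its edges. If not, what remains is a subdivision of a cubic multigraph with $2\mu-2$ vertices, and we let $Y$ contain one edge from each subdivided edge. In all cases $C-Y$ has at most $2(g+m)$ components, and each is a tree incident with at most three ends of edges of $Y$.

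Identify $Y$ with the corresponding edges of $H$. Each face of $F\cup T\cup Y$ is obtained by gluing faces of $H$ along one of these trees. It is therefore a disc, and its boundary walk traverses edges of $Y$ at most three times. Obtain $X$ from $F\cup T\cup Y$ by repeatedly deleting vertices of degree one that are not in $A$. This preserves the number of faces and both of these properties.

A facial walk of $X$ turns back along the edge it arrived on only at a vertex of degree one, and hence only in $A$. Break the walk at its edges in $Y$ and at its visits to $A$. Each resulting piece is an edge of $T$ or a path in $F$. A nontrivial path in $F$ cannot have both ends in $A$. So every such path ends at a traversal of an edge of $Y$, and there are at most six such ends. A path with one end in $A$ is a root path. Any other path accounts for two of the six ends and is the union of two subpaths of root paths. Finally, no facial walk traverses an edge more than twice.
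\end{proof}

Given a face of $X$, take the part of $H$ drawn in it and cut it out along the facial walk, making one copy of a vertex or edge for each of its occurrences in the walk. We call the resulting plane graph $D$ a \emph{disc} of $X$, and write $\partial D$ for its outer boundary. Every vertex of $H$ has a copy in some disc. Walks in $D$ project to walks in $H$. Conversely, a path of $H$ that starts at a vertex of $D$ can be followed in $D$ until it first meets $X$, at which point it is on $\partial D$.

\begin{proof}[Proof of \cref{thm:surface}]
Assume $k\ge2$, and represent the pattern of $v$ by $x_v(s)=d_G(v,s)-d_G(v,s_0)$. Add chords inside the faces of $G$ until every face has length at most $3$, and call the result $H$.

\runin{Step 1: define new lengths.}
Make $H$ a network by setting
\[
 \ell(u,v)=\max_{s\in S}\bigl(x_u(s)-x_v(s)\bigr).
\]
This is nonnegative, as the choice $s=s_0$ shows. The span of $uv$ is the maximum of $x_u-x_v$ minus its minimum. It is $0$ if $u$ and $v$ have the same pattern, and at most $2$ if $uv$ is an edge of $G$. It is at most $2(k-1)$ in every case, because any two vertices of $S$ are within distance $k-1$. For every $s\in S$ we have
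\begin{equation}\label{eq:tight}
 x_u(s)\le \ell(u,v)+x_v(s).
\end{equation}
Equality holds if $uv$ is the first edge of a shortest path from $u$ to $s$ in $G$. Indeed, in that case $d_G(u,s)-d_G(v,s)=1$, which is the largest possible value, so $s$ attains the maximum that defines $\ell(u,v)$.

\runin{Step 2: cut into discs of small span.}
Let $F$ be a breadth-first search forest of $G$ grown from $S$. By \cref{lem:geodesic}, every root path of $F$ has span at most $8(g+1)(k-1)$. Apply \cref{lem:cut} with $A=S$ and $m=1$. We get at most $2(g+1)$ discs, and the boundary of each has span
\[
 K\le 3\cdot2(k-1)+6\cdot8(g+1)(k-1)+2\cdot2(k-1)\le58(g+1)k .
\]

\runin{Step 3: count the patterns in one disc.}
Let $D$ be a disc, and let $d_D$ denote distance in $D$ under the lengths $\ell$. For $v\in V(D)$ and $s\in S$,
\[
 x_v(s)=\min_{b\in\partial D}\bigl(d_D(v,b)+x_b(s)\bigr).
\]
Summing \eqref{eq:tight} along a path in $D$ shows that the left side is at most the right side. For the converse, follow a shortest path of $G$ from $v$ to $s$ until it first meets $X$, which it does because $S\subseteq V(X)$. Along this path \eqref{eq:tight} holds with equality.

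Consequently the vector $(d_D(v,b))_{b\in\partial D}$, taken up to an additive constant, determines the pattern of $v$. By \cref{lem:disc} the vertices of $D$ have at most $K(K+1)+1$ patterns. Summing over the discs gives $\x=O((g+1)^3k^2)$.
\end{proof}

\section{The Dependence on the Genus}\label{sec:lower}

The factor $(g+1)^3$ in \cref{thm:surface} cannot be replaced by a linear one, even when $S$ is a face.

\begin{theorem}\label{thm:lower}
For all integers $g\ge1$ and $k\ge9\sqrt g$ there is an undirected unweighted graph, embedded with Euler genus at most $g$, in which some face is bounded by a $k$-cycle and has $\Omega(g^{5/4}k^2)$ patterns.
\end{theorem}

The idea is as follows. With $O(a^4)$ handles one can build a path along which the pattern changes $\Omega(a^2k)$ times, and a planar grid multiplies two such paths. We arrange for $a$ different grids to share most of their handles. Below, $[a]=\{1,\dots,a\}$.

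\begin{proof}
For $g<405$ the statement follows from \cref{thm:plane}. Otherwise let
\[
 a=\lfloor(g/5)^{1/4}\rfloor\ge3,\qquad \lambda=\lfloor k/(20a^2)\rfloor\ge1 .
\]
We first build an acyclic digraph $\Gamma$ with integer arc lengths, some of them negative, whose sinks lie on a $k$-cycle $C$. We then convert it into an unweighted graph with $a^9\lambda^2=\Omega(g^{5/4}k^2)$ patterns on $C$.

\runin{Step 1: the terminals.}
On $C$ choose a vertex $s_0$ and two subpaths with $3a^2\lambda$ edges each, called \emph{banks}, such that these three are pairwise at distance at least $4a^2\lambda$. In each bank, for $y,q\in[a]$, let $t(y,q)$ be the vertex at distance $\lambda(2ay+q)$ from the start of the bank. Distinct terminals of one bank satisfy
\begin{equation}\label{eq:spacing}
 d_C\bigl(t(y,q),t(y',q')\bigr)\ge\lambda\bigl(a|y-y'|+1\bigr).
\end{equation}

\runin{Step 2: the strips.}
For each bank, each $r\in\{0,\dots,a^2\}$ and each $q\in[a]$, create a planar grid called the \emph{strip} $(r,q)$. Its columns are $0,\dots,a$, and its rows are the pairs $(j,z)\in[a]^2$ in lexicographic order. Each vertex outside the first row has an arc of length $0$ to the vertex in the same column of the preceding row. In row $(j,z)$ there is an arc from column $y-1$ to column $y$, of length $-\lambda j$ if $y\le z$ and $-\lambda j+\lambda$ if $y>z$. The vertex in column $0$ of row $(j,z)$ is \emph{input} $(j,z)$. For $y\in[a]$, the vertex in column $y$ of the first row is \emph{output} $y$, and it has an arc of length $0$ to the terminal $t(y,q)$ of the bank.

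The length of the arc entering a given column does not increase from one row to the next. So a shortest path from an input to an output makes all its horizontal moves first. The distance from input $(j,z)$ to output $y$ is therefore
\begin{equation}\label{eq:strip}
 -\lambda jy+\lambda\max(y-z,0).
\end{equation}

\runin{Step 3: the main grids.}
A \emph{time} is a quadruple $\tau=(r,q,z,m)$ with $0\le r\le a^2$, $q,z\in[a]$ and $m\in[\lambda]$. Number the times $1,\dots,N$ in lexicographic order, and identify each time with its number. We say that $\tau$ \emph{serves} $(z,q)$, and that $\tau$ is \emph{late} if $r\ge1$. There are $a^4\lambda$ late times. Let $n_\tau(y,q')$ be the number of times up to and including $\tau$ that serve $(y,q')$. For $\tau=(r,q,z,m)$, all values of $n_\tau$ lie between $r\lambda$ and $(r+1)\lambda$, and $n_\tau(z,q)=r\lambda+m$.

For each $j\in[a]$ create a \emph{main grid} on $\{0,\dots,N\}^2$, with arcs of length $0$ that decrease one coordinate by one. Add an arc of length $0$ from $(0,0)$ to $s_0$. For each time $\tau=(r,q,z,m)$, add an arc of length $-(r\lambda+m)$ from $(\tau,0)$ to input $(j,z)$ of strip $(r,q)$ of the first bank. Connect $(0,\tau)$ to the second bank in the same way. This completes $\Gamma$.

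Let $v=(\tau,\tau')$ be a vertex of the $j$th main grid, with $\tau$ and $\tau'$ late. Clearly $d_\Gamma(v,s_0)=0$. We claim that in the first bank
\begin{equation}\label{eq:value}
 d_\Gamma\bigl(v,t(y,q)\bigr)=-\lambda jy-n_\tau(y,q).
\end{equation}
By \eqref{eq:strip}, the left side equals $-\lambda jy$ minus the maximum of $r\lambda+m-\lambda\max(y-z,0)$ over all times $(r,q,z,m)\le\tau$ with the given $q$. Among the times with $z=y$ this maximum is $n_\tau(y,q)$. A time with $z>y$ gives at most $(r+1)\lambda$. This is at most $n_\tau(y,q)$, because all times $(r,q,y,\cdot)$ precede it. A time with $z<y$ gives at most $r\lambda\le n_\tau(y,q)$. This proves \eqref{eq:value}. The same formula, with $\tau'$ in place of $\tau$, holds in the second bank.

\runin{Step 4: remove directions and lengths.}
Choose an integer function $\pi$ on $V(\Gamma)$ that is $0$ on $C$ and strictly decreases along every arc. Let $W$ be the sum of the absolute values of all arc lengths, and let $M>k+2W$ be an integer. Replace each arc $u\to w$ of length $\omega$ by an undirected path with $M(\pi(u)-\pi(w))+\omega$ edges. Together with $C$, these paths form the graph $G$.

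A simple path from $v$ to $s\in C$ that traverses some arc backwards has length at least $M\pi(v)+2M-W$. One that follows arcs forwards and then walks along $C$ has length at most $M\pi(v)+W+k$, which is smaller. Hence
\begin{equation}\label{eq:closure}
 d_G(v,s)=M\pi(v)+\min_t\bigl(d_\Gamma(v,t)+d_C(t,s)\bigr),
\end{equation}
where $t$ ranges over $s_0$ and the terminals of both banks.

\runin{Step 5: count the patterns.}
The values in \eqref{eq:value} lie between $-3a^2\lambda$ and $0$. Two of them in the same bank differ by at most $\lambda(a|y-y'|+1)$. By \eqref{eq:spacing} and the separation of the banks and $s_0$, if $s$ is $s_0$ or a terminal then the minimum in \eqref{eq:closure} is attained at $t=s$. So the pattern of $v$ determines all the values in \eqref{eq:value}, in both banks.

The value at $t(1,1)$ minus the value at $t(a,1)$ lies between $\lambda j(a-1)-\lambda$ and $\lambda j(a-1)$. Since $a\ge3$, this determines $j$. We then recover $n_\tau$, whose entries sum to $\tau$, and likewise $\tau'$. Thus the $a(a^4\lambda)^2$ choices of $(j,\tau,\tau')$ give distinct patterns.

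\runin{Step 6: bound the genus.}
Draw each strip and each main grid in its own disc. Draw $C$ in one more disc, with nothing inside $C$. Every remaining arc joins the outer boundaries of two of these drawings.

Fix a bank and $j,r,q$. The arcs from the $j$th main grid to strip $(r,q)$ join consecutive boundary vertices of the grid to consecutive inputs, in order. They can all be drawn in one band attached to the two discs, with a twist if necessary. Distinct such bands attach along disjoint boundary intervals. This takes $2a^2(a^2+1)$ bands. Use a separate band for each of the $2a^2(a^2+1)$ arcs from outputs to terminals, and for each of the $a$ arcs into $s_0$. The number of bands is $B=4a^2(a^2+1)+a\le5a^4\le g$.

Capping the boundary components with discs gives a connected closed surface of Euler characteristic at least $2-B$, and hence of Euler genus at most $g$. The graph $G$ is embedded in this surface, and $C$ bounds a face.
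\end{proof}

\section{The Implication to Diameter Computation}\label{sec:diameter}

As in~\cite{FHMWN21,LW24,KPPS25,FMW26}, we cover the graph by small regions and process together all vertices that have the same pattern on a region. Our regions are simply subtrees. In this section the genus is fixed and the input graph is simple and connected, so it has $O(n)$ edges.

\begin{theorem}\label{thm:diameter}
Given an undirected unweighted $n$-vertex graph embedded in a fixed orientable surface, a randomized algorithm computes all eccentricities, and hence the diameter and radius, in $\Otilde(n^{5/3})$ time with high probability. It also constructs an exact distance oracle with $O(n^{5/3})$ space and $O(1)$ query time.
\end{theorem}

We use the multiple-source shortest paths algorithm of Cabello, Chambers and Erickson~\cite{CCE13}. Its input is a graph of size $O(n)$ on a fixed orientable surface, and a face with vertices $b_0,\dots,b_{k-1}$. In $\Otilde(n)$ time with high probability, it produces shortest path trees rooted at $b_0,\dots,b_{k-1}$ in turn. The first tree is given explicitly, and the others by $\Otilde(n)$ changes of parent pointers in total.

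\begin{proof}
Subdivide every edge, so that the graph $G$ is bipartite and distances double. Partition the edges of a spanning tree into $O(n/r)$ subtrees with $O(r)$ edges each; the subtrees may share vertices. We process each subtree $R$ in $\Otilde(n+r^3)$ time.

Cut $G$ open along $R$. This gives a bipartite graph $H$ on the same surface, with a new face bounded by a cycle $b_0\dots b_{k-1}$, where $k=2|E(R)|$. Write $\bar v$ for the vertex of $G$ that corresponds to $v\in V(H)$. Following a shortest path until it first meets $R$ shows that
\begin{equation}\label{eq:lift}
 d_G(\bar v,u)=\min_i\bigl(d_H(v,b_i)+d_G(\bar b_i,u)\bigr)\qquad\text{for all } v\in V(H),\ u\in V(R).
\end{equation}
Let $[v]$ be the class of vertices that have the same pattern as $v$ on the new face of $H$. By \cref{thm:surface} there are $O(r^2)$ classes. By \eqref{eq:lift}, the number $\delta_u([v])=d_G(\bar v,u)-d_H(v,b_0)$ depends only on $u$ and the class.

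\runin{Step 1: find the classes.}
We use fingerprints, as in~\cite{MWW22}. Choose $c_1,\dots,c_{k-1}$ independently and uniformly from $[n^5]$. Run the algorithm of~\cite{CCE13} on $H$ and maintain the current tree as an Euler tour tree~\cite{Tar97}. This structure supports linking, cutting, reading a value, and adding a number to all values in a tree, each in $O(\log n)$ time.

Each vertex stores its depth. To move from root $b_{i-1}$ to root $b_i$, first cut all outdated parent edges and then link the new ones. Each operation shifts the depths in one tree by a constant. Whenever this happens, add $c_i$ times that constant to a second value stored at the same vertices, which is initially $0$. At the end, the second value of $v$ is
\[
 \sum_{i=1}^{k-1}c_i\bigl(d_H(v,b_i)-d_H(v,b_{i-1})\bigr).
\]
Two different patterns receive the same value with probability at most $n^{-5}$. So, with high probability, sorting these values identifies the classes for every $R$.

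During the run we also read off all distances $d_H(b_i,b_j)$. A path in $G$ between vertices of $R$ splits at its visits to $R$ into paths that lift to $H$. Hence the Floyd--Warshall algorithm gives all distances in $G$ between vertices of $R$, and with them all $\delta_u([b_i])$, in $O(r^3)$ time.

\runin{Step 2: build a small graph on the classes.}
Define a digraph $Q$ whose nodes are the classes. For each ordered pair $v,w$ of adjacent vertices of $H$, add an arc $[v]\to[w]$ of length $1+d_H(w,b_0)-d_H(v,b_0)\ge0$. Among parallel arcs keep only a shortest one.

We claim that $Q$ has $O(r^2)$ arcs. Subdivide every edge of $H$ once more. The pattern of the midpoint of $vw$ determines the vector $\mu_i=\min(d_H(v,b_i),d_H(w,b_i))$ up to a constant. Since $H$ is bipartite, $\{d_H(v,b_i),d_H(w,b_i)\}=\{\mu_i,\mu_i+1\}$, and the parity of each of these two distances alternates with $i$. So one of the two distance vectors is obtained from $\mu$ by adding $1$ wherever $\mu_i+i$ is odd, and the other by adding $1$ wherever it is even. The pattern of the midpoint thus determines the pair $\{[v],[w]\}$, and the claim follows from \cref{thm:surface}.

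\runin{Step 3: compute the distances.}
For $u\in V(R)$ and $v\in V(H)$,
\[
 \delta_u([v])=\min_i\bigl(d_Q([v],[b_i])+\delta_u([b_i])\bigr).
\]
The left side is at most the right side, because along any arc $\delta_u$ drops by at most the length of the arc. Equality is attained by the image in $Q$ of a shortest path from $v$ to a minimizing $b_i$ in \eqref{eq:lift}. So one run of Dijkstra's algorithm on the reverse of $Q$ computes $\delta_u$ on all classes in $\Otilde(r^2)$ time. Over all $u\in V(R)$ this takes $\Otilde(r^3)$ time.

\medskip
For each class, compute the maximum of $\delta_u$ over the vertices $u\in V(R)$ that belong to the input graph. Adding $d_H(v,b_0)$ gives the largest distance from $\bar v$ to such a vertex. Maximizing over $R$ and halving gives the eccentricities. The total time is $\Otilde\bigl(\frac nr(n+r^3)\bigr)$, which is $\Otilde(n^{5/3})$ for $r=\lceil n^{1/3}\rceil$.

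The oracle stores, for every $R$, the table $\delta$, together with $[v]$ and $d_H(v,b_0)$ for one copy $v$ of each vertex of $G$. It also stores for each vertex $u$ a subtree that contains it. This takes $O(\frac nr(n+r^3))=O(n^{5/3})$ space, and a query is answered by $d_G(\bar v,u)=d_H(v,b_0)+\delta_u([v])$, halved.
\end{proof}

\section{The Implication to Profile Complexity}\label{sec:profile}

The \emph{$r$-profile} of a vertex $v$ on a set $A$ is the vector $(d_G(v,a))_{a\in A}$ with all entries larger than $r$ replaced by $\infty$. Here $A$ need not be connected. Joret and Rambaud~\cite{JR24} constructed planar graphs with $\Omega(r^3|A|)$ distinct $r$-profiles, so the following bound is tight on every fixed surface. As in their work, we reduce to vertex sets on a face. The gain comes from \cref{lem:disc,lem:cut}.

\begin{theorem}\label{thm:profile}
Let $G$ be an undirected unweighted graph of Euler genus at most $g$, let $A\subseteq V(G)$ be nonempty, and let $r\ge1$. The number of distinct $r$-profiles on $A$ is $O(r^3(|A|+g))$.
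\end{theorem}

\begin{proof}
Delete the vertices at distance more than $r$ from $A$. They all have the same profile, and their removal changes no other profile. Add edges of length $r+1$ until the embedding is cellular and all faces have length at most $3$. This gives a network $H$ with the same profiles.

Apply \cref{lem:cut} with a breadth-first search forest of $G$ grown from $A$, and with $T$ edgeless. We get at most $2(g+|A|)$ discs, each with a boundary of span at most $6(r+1)+12r$. For a vertex $v$ of a disc $D$ and $a\in A$, we have $d_H(v,a)=\min_{b\in\partial D}(d_D(v,b)+d_H(b,a))$. So the vector $(d_D(v,b))_{b\in\partial D}$ determines the profile of $v$. By \cref{lem:disc} there are $O(r^2)$ such vectors up to an additive constant. The minimum entry of each lies in $\{0,\dots,r\}$, because $v$ is within distance $r$ of $A$. Hence each disc contributes $O(r^3)$ profiles.
\end{proof}

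\end{document}
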